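\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{question}{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title[Lau's Fixed Point Problem for Amenable Groups]{A Short Solution of Lau's Fixed Point Problem for Discrete Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Borzdy\'nski's theorem on Lau's conjecture for elementary amenable groups.
The theorem says that if such a group acts by weak$^*$-continuous nonexpansive mappings on a weak$^*$-closed nonexpansive retract of a weak$^*$-compact convex set $C$, then its common fixed points form a nonempty nonexpansive retract of $C$.
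The induction over the structure of the group is replaced by one averaging construction.
Only F\o lner's condition is required of the group, so the theorem holds for all discrete amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

By Day's theorem \cite{Day1961}, a left amenable semigroup of continuous affine self-mappings of a compact convex set has a common fixed point.
Lau's problem \cite{Lau1976} asks whether, on weak$^*$-compact convex sets, ``affine'' can be replaced by ``nonexpansive''.
The answer is positive for commuting mappings \cite{BW2014}, and for sets that are norm-separable \cite{LauZhang2012} or have the Radon--Nikod\'ym property \cite{Wisnicki}.
A published general solution has been retracted \cite{Salame2024}.

Recently Borzdy\'nski \cite[Theorem~3.9]{Borzdynski2026} settled the case of elementary amenable groups, in a strong form: the group need only act on a weak$^*$-closed nonexpansive retract, and the common fixed point set is again a nonexpansive retract.
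His proof has several stages.
It treats one mapping, and then commuting families.
It handles finite groups by a minimal invariant set argument, DeMarr's lemma and a retraction theorem of Saeidi.
It then shows that the conclusion passes to extensions, quotients and direct limits, and applies the Chou--Osin description of elementary amenable groups.

Here we prove the same theorem directly from the theorems of Fubini, Tychonoff and F\o lner.
There are no cases and no structure theory, and the argument applies unchanged to every discrete amenable group.

For an affine action one would average an orbit over a F\o lner set.
A nonexpansive action does not commute with averaging: conjugation by each group element $g$ produces its own way to average.
We attach an independent random variable to each $g$, and use the average belonging to $g$ for that variable only.
These partial averages are applied in a random order.
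Repeating the operation yields an average that does commute with the action (Lemma~\ref{lem:average}), and then the affine argument goes through.

Several ingredients have earlier sources.
Symmetrizing an average by iteration, until its different versions merge, is the idea behind the barycenters of Es-Sahib and Heinich \cite{EH1999} and Navas \cite{Navas2013}.
Barycenters were used by Schlicht \cite{Schlicht} and Basso \cite{Basso2018} to find fixed points of actions that preserve a given convex structure, an assumption not available here.
Ordering a group by independent uniform variables is a device from entropy theory; see Kieffer \cite{Kieffer1975}.
Selecting from a finite set its first element in a random order is Broder's min-wise sampling \cite{Broder1997}.
The final passage to a weak$^*$ limit is the one used in \cite{BW2014} and \cite[Lemma~3.2]{Borzdynski2026}.
The new step is Lemma~\ref{lem:average}.

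After the main theorem we recover the result of \cite{Borzdynski2026} on finite left amenable semigroups, without its compactness assumption, and state two remaining questions.

\section{Preliminaries}

A mapping between metric spaces is \emph{nonexpansive} if it is $1$-Lipschitz.
A \emph{nonexpansive retraction} of $C$ onto a nonempty set $D\subseteq C$ is a nonexpansive mapping $C\to D$ fixing each point of $D$.
If there is one, $D$ is a \emph{nonexpansive retract} of $C$.

A \emph{representation} of a semigroup $S$ on $D$ is a family $\mathcal S=\{T_s:s\in S\}$ of self-mappings of $D$ with $T_sT_t=T_{st}$.
It is called nonexpansive if every $T_s$ is, and $\Fix\mathcal S$ denotes the set of points fixed by all $T_s$.
As in \cite{Borzdynski2026}, the identity $e$ of a group need not act as $\mathrm{id}_D$.

\begin{conjecture}[Lau]
Let $C$ be a nonempty weak$^*$-compact convex subset of a dual Banach space.
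If $\mathcal S$ is a jointly weak$^*$-continuous nonexpansive representation of a left amenable semitopological semigroup on $C$, then $\Fix\mathcal S\neq\varnothing$.
\end{conjecture}

From now on, groups and semigroups are discrete and of arbitrary cardinality.
A semigroup $S$ is \emph{left amenable} if $\ell^\infty(S)$ carries a mean, that is, a positive linear functional $\mu$ with $\mu(\mathbf 1)=1$, which is invariant under left translations.
For groups one says \emph{amenable}.
The \emph{elementary amenable} groups are those generated from finite and abelian groups by taking subgroups, quotients, extensions and direct limits.
All of them are amenable \cite{Day1957}.
We use amenability of groups only through the following classical criterion \cite{Folner1955}.

\begin{theorem}[F\o lner]
\label{thm:folner}
A group $G$ is amenable if and only if there is a net $(F_i)$ of nonempty finite subsets of $G$ such that $|sF_i\triangle F_i|/|F_i|\to0$ for every $s\in G$.
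\end{theorem}

Vector-valued integrals are Bochner integrals.
We use Fubini's theorem for them, the completeness of $L^1$, and the fact that if an integrable function on a probability space takes values in a closed convex set, then its integral lies in that set; see \cite[Chapter~1]{HNVW2016}.

\section{Results}

In the following definition and two lemmas, $C$ is a bounded closed convex subset of a Banach space and $R\colon C\to D$ is a nonexpansive retraction.
In particular, $D=\Fix R$ is norm-closed.
Further, $G$ is any group, and $\mathcal G=\{T_g:g\in G\}$ is a nonexpansive representation on $D$ with $T_e=\mathrm{id}_D$.

\begin{definition}
Give $\Omega:=[0,1]^G$ the product of Lebesgue measures.
For a finite set $F\subseteq G$, let $X_F$ consist of the Bochner integrable functions $f\colon\Omega\to D$ that depend only on the coordinates $\omega_g$ with $g\in F$.
Functions equal almost everywhere are identified.
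Put $X:=\bigcup_FX_F$, with the metric
$$
\|f-f'\|_1:=\int_\Omega\|f(\omega)-f'(\omega)\|\,d\omega .
$$
For $s\in G$ and $f\in X$, put
$$
(U_sf)(\omega):=T_s\bigl(f(\omega^s)\bigr),
\qquad\text{where }(\omega^s)_g:=\omega_{sg}.
$$
\end{definition}

Each $X_F$ is complete.
We identify $D$ with the set $X_\varnothing$ of constant functions.
The mapping $U_s$ sends $X_F$ into $X_{sF}$ and agrees with $T_s$ on $D$.
It is nonexpansive, because $\omega\mapsto\omega^s$ preserves the measure.

\subsection{Lau's conjecture for amenable groups}

We begin with a substitute for the integral that commutes with the action.

\begin{lemma}[Equivariant average]
\label{lem:average}
There is a nonexpansive retraction $B\colon X\to D$ such that $BU_s=T_sB$ for every $s\in G$.
\end{lemma}

\begin{proof}
For $g\in G$, define $M_g\colon X\to X$ by averaging over the single coordinate $\omega_g$:
$$
(M_gf)(\omega):=T_gR\Bigl(\int_0^1T_{g^{-1}}\bigl(f(\omega)\bigr)\,d\omega_g\Bigr).
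$$
The integral lies in $C$, so $R$ can be applied to it.
By Fubini's theorem, $M_g$ is well defined and nonexpansive.
It maps $X_F$ into $X_{F\setminus\{g\}}$, and it is the identity on $X_F$ if $g\notin F$.
Since $T_{(sg)^{-1}}T_s=T_{g^{-1}}$ and $\omega_{sg}$ is the $g$-th coordinate of $\omega^s$, we also have
\begin{equation}
\label{eq:conjugate}
M_{sg}U_s=U_sM_g .
\end{equation}

Let $f\in X_F$ and $n:=|F|$.
Almost every $\omega\in\Omega$ has distinct coordinates on $F$, and so lists $F$ as $g_1,\dots,g_n$ with $\omega_{g_1}<\dots<\omega_{g_n}$.
For such $\omega$, put
\begin{equation}
\label{eq:phi}
(\Phi f)(\omega):=M_{g_1}\cdots M_{g_n}f\in X_\varnothing=D .
\end{equation}
This point depends on $\omega$ only through the list, so $\Phi f$ is a simple function in $X_F$.
Enlarging $F$ does not change $\Phi f$, since each added factor $M_g$ has $g\notin F$ and is applied to an element of $X_F$.
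Thus $\Phi\colon X\to X$ is well defined, and it fixes every point of $D$.

Any $f,f'\in X$ lie in a common $X_F$, and \eqref{eq:phi} gives
\begin{equation}
\label{eq:pointwise}
\|(\Phi f)(\omega)-(\Phi f')(\omega)\|\leq\|f-f'\|_1
\end{equation}
whenever $\omega$ has distinct coordinates on $F$.
Hence $\Phi$ is nonexpansive.
If $\omega^s$ lists $F$ as $g_1,\dots,g_n$, then $\omega$ lists $sF$ as $sg_1,\dots,sg_n$, and \eqref{eq:conjugate} gives
$$
(\Phi U_sf)(\omega)=M_{sg_1}\cdots M_{sg_n}U_sf
=T_s(M_{g_1}\cdots M_{g_n}f)=(U_s\Phi f)(\omega).
$$
Hence $\Phi$ commutes with every $U_s$.

We now show that, for $f\in X_F$, the iterates $\Phi^kf$ converge to a constant.
Put
$$
\delta(f):=\int_\Omega\int_\Omega\|f(\xi)-f(\xi')\|\,d\xi\,d\xi' .
$$
For a constant $f'=z$, inequality \eqref{eq:pointwise} reads
\begin{equation}
\label{eq:point}
\|(\Phi f)(\omega)-z\|\leq\int_\Omega\|f(\xi)-z\|\,d\xi,
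\qquad z\in D.
\end{equation}
Taking $z=f(\omega)$ and integrating gives $\|\Phi f-f\|_1\leq\delta(f)$.
Using \eqref{eq:point} twice gives
$$
\|(\Phi f)(\omega)-(\Phi f)(\omega')\|
\leq\int_\Omega\|f(\xi)-(\Phi f)(\omega')\|\,d\xi\leq\delta(f).
$$
The left-hand side vanishes when $\omega$ and $\omega'$ list $F$ in the same order, which has probability $1/n!$.
So $\delta(\Phi f)\leq q\,\delta(f)$ with $q:=1-1/n!<1$.
All iterates stay in the same $X_F$, and therefore
$$
\|\Phi^{k+1}f-\Phi^kf\|_1\leq\delta(\Phi^kf)\leq q^k\delta(f),\qquad k\geq1 .
$$
Thus $Bf:=\lim_k\Phi^kf$ exists in $X_F$.
Since $\delta$ is continuous, $\delta(Bf)=0$, that is, $Bf\in D$.
Like each $\Phi^k$, the mapping $B$ is nonexpansive, fixes every point of $D$, and commutes with every $U_s$.
\end{proof}

Next we average an orbit over a finite subset of the group.

\begin{lemma}[Approximate fixed points]
\label{lem:approx}
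For every nonempty finite $F\subseteq G$ there is a nonexpansive mapping $P_F\colon C\to D$ that fixes every point of $\Fix\mathcal G$ and satisfies
$$
\|T_sP_Fx-P_Fx\|\leq\frac{|sF\triangle F|}{|F|}\,\diam C,
\qquad s\in G,\ x\in C.
$$
\end{lemma}

\begin{proof}
Let $m_F(\omega)$ be the element $g\in F$ for which $\omega_g$ is smallest.
It is defined almost everywhere and is uniformly distributed on $F$.
Put
$$
f_{F,x}(\omega):=T_{m_F(\omega)}Rx,
\qquad P_Fx:=Bf_{F,x}.
$$
We have $\|f_{F,x}-f_{F,y}\|_1\leq\|x-y\|$, and $f_{F,x}$ is the constant $x$ if $x\in\Fix\mathcal G$.
So $P_F$ is nonexpansive and fixes every point of $\Fix\mathcal G$.

Since $s\,m_F(\omega^s)=m_{sF}(\omega)$, we have $U_sf_{F,x}=f_{sF,x}$.
Moreover, $m_{sF}(\omega)=m_F(\omega)$ unless $m_{sF\cup F}(\omega)\in sF\triangle F$.
Lemma~\ref{lem:average} now gives
$$
\begin{aligned}
\|T_sP_Fx-P_Fx\|&=\|Bf_{sF,x}-Bf_{F,x}\|\\
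&\leq\|f_{sF,x}-f_{F,x}\|_1
\leq\frac{|sF\triangle F|}{|sF\cup F|}\,\diam C,
\end{aligned}
$$
and $|sF\cup F|\geq|F|$.
\end{proof}

For elementary amenable $G$, the following statement is exactly \cite[Theorem~3.9]{Borzdynski2026}.

\begin{theorem}[Lau's conjecture for amenable groups]
\label{thm:main}
Let $C$ be a nonempty weak$^*$-compact convex subset of a dual Banach space, and let $D$ be a nonempty weak$^*$-closed nonexpansive retract of $C$.
Let $\mathcal G=\{T_g:g\in G\}$ be a representation of an amenable group $G$ by weak$^*$-continuous nonexpansive self-mappings of $D$.
Then $\Fix\mathcal G$ is a nonempty nonexpansive retract of $C$.
\end{theorem}

\begin{proof}
The set $C$ is bounded and norm-closed.
Let $R\colon C\to D$ be a nonexpansive retraction.
The set $\Fix T_e$ is weak$^*$-closed, and it contains every $T_g(D)$ because $T_eT_g=T_g$.
Replacing $D$ by $\Fix T_e$ and $R$ by $T_eR$ leaves $\Fix\mathcal G$ unchanged, so we may assume that $T_e=\mathrm{id}_D$.

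Take $(F_i)$ from Theorem~\ref{thm:folner} and $P_{F_i}$ from Lemma~\ref{lem:approx}.
Since $D$ is weak$^*$-compact, Tychonoff's theorem lets us pass to a subnet along which $P_{F_i}$ converges pointwise weak$^*$ to some $P\colon C\to D$.
Then $P$ fixes every point of $\Fix\mathcal G$, and $P$ is nonexpansive because the norm is weak$^*$ lower semicontinuous.

Let $s\in G$ and $x\in C$.
The net $T_sP_{F_i}x-P_{F_i}x$ tends to $0$ in norm by Lemma~\ref{lem:approx}, and tends weak$^*$ to $T_sPx-Px$ by continuity of $T_s$.
Hence $P(C)\subseteq\Fix\mathcal G$.
So $\Fix\mathcal G$ is nonempty and $P$ is a nonexpansive retraction onto it.
\end{proof}

\subsection{Finite left amenable semigroups}

For a finite group no weak$^*$ limit is needed.
This yields \cite[Theorem~3.4]{Borzdynski2026} for all bounded closed convex sets.

\begin{corollary}[Finite case]
Let $D$ be a nonexpansive retract of a bounded closed convex subset $C$ of a Banach space.
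If $\mathcal S=\{T_s:s\in S\}$ is a nonexpansive representation of a finite left amenable semigroup on $D$, then $\Fix\mathcal S$ is a nonempty nonexpansive retract of $C$.
\end{corollary}

\begin{proof}
Regard a left invariant mean $\mu$ as a probability measure on $S$, and let $A$ be its support.
For $s\in S$, invariance gives $\mu(sA)=\mu\{t:st\in sA\}=1$, so $A\subseteq sA$.
As $A$ is finite, left multiplication by $s$ permutes $A$.
Choose a minimal nonempty set $G\subseteq A$ with $SG\subseteq G$.
Then $sG=G$ for all $s\in S$, and minimality gives $Ga=G$ for all $a\in G$.
Hence $G$ is a group.

If $x$ is fixed by $\mathcal G:=\{T_g:g\in G\}$, then $T_sx=T_sT_ax=T_{sa}x=x$ for $s\in S$ and $a\in G$.
Thus $\Fix\mathcal G=\Fix\mathcal S$.
After replacing $D$ by $\Fix T_e$ as above, where $e$ is the identity of $G$, apply Lemma~\ref{lem:approx} to $\mathcal G$ with $F=G$.
Since $sG\triangle G=\varnothing$, the mapping $P_G$ is the required retraction.
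\end{proof}

\subsection{Further directions}

In \cite{Borzdynski2026}, the groups satisfying the conclusion of Theorem~\ref{thm:main} for all $C$, $D$ and $\mathcal G$ are called \emph{retractively amenable}, and it is observed that they are amenable.
By Theorem~\ref{thm:main}, the two classes coincide.
This answers Questions~1 and~3 of that paper, which ask for the position of the class among amenable groups and for an intrinsic description of it.

We have not proved Lau's conjecture in full.
The definition of $M_g$ uses inverses, and Theorem~\ref{thm:folner} concerns amenability in the discrete topology.

\begin{question}
Can the construction be adapted to infinite left amenable semigroups, or to amenable topological groups that are not amenable as discrete groups?
\end{question}

We have also not treated the separate extension of Bruck's theorem in \cite[Theorem~3.10]{Borzdynski2026}, where continuity of the action is replaced by fixed point assumptions on $C$.
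Lemma~\ref{lem:approx} applies in that setting, but the last step of the proof of Theorem~\ref{thm:main} does not.

\begin{question}
Can Lemma~\ref{lem:average} be used to extend that theorem to all amenable groups, as asked in \cite[Question~4]{Borzdynski2026}?
\end{question}

\end{document}
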